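\documentclass[a4paper,12pt,leqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\fp}{fp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Eta invariants and CR manifolds]{Eta invariants and
Cauchy--Riemann manifolds of dimension $4k-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in each dimension $4k-1$, the renormalized
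$\eta$-invariant of a compact strictly pseudoconvex CR manifold becomes
independent of the contact form once a suitable local integral is added.
This extends the $\nu$-invariant, and the formula of Biquard, Herzlich
and Rumin for it, beyond dimension $3$. No pseudo-Einstein assumption is
needed. In dimension $3$ we also find the torsion term in the comparison
with the $\eta$-invariant of the contact complex: the formula
conjectured by these authors holds with the constant $1/8\pi^2$.
Applications include a signature formula for K\"ahler--Einstein fillings
and an obstruction to complex hyperbolic fillings.
\end{abstract}

\maketitle

\section{Introduction}

Biquard and Herzlich \cite{BH} attached to each compact strictly
pseudoconvex CR $3$-manifold a real number $\nu$, which plays the role
that the $\eta$-invariant has in conformal geometry. Biquard, Herzlich
and Rumin \cite{BHR} then compared $\nu$ with two spectral invariants
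that depend on a contact form. Their first comparison was confined to
dimension $3$, and their second to Seifert $3$-manifolds. The aim of
this paper is to lift these two restrictions.

Throughout, $(M,H,J)$ is a closed strictly pseudoconvex CR manifold of
dimension $2m-1$, with $m=2k$. A contact form $\theta$ determines a Reeb
field $T$, a metric $\gamma=d\theta(\cdot,J\cdot)$ on $H$, the
orientation $\theta\wedge d\theta^{m-1}$, and the metrics
\[
h_\eps=\eps^{-1}\theta^2+\gamma .
\]
The \emph{renormalized $\eta$-invariant} $\eta_0(M,\theta)$ is the
constant term of $\eta(h_\eps)$ in the diabatic limit $\eps\to0$. By a
\emph{local invariant} we mean a universal $U(m-1)$-invariant polynomial
in the Tanaka--Webster curvature, the torsion $\tau$, and their covariant
derivatives. It has \emph{weight $-w$} if replacing $\theta$ by
$c\theta$, with $c>0$ constant, multiplies it by $c^{-w}$.

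In dimension $3$, with $R$ the Tanaka--Webster curvature, Theorem 1.1 of
\cite{BHR} states that
\begin{equation}\label{eq:bhr1}
\nu(M)=-3\,\eta_0(M,\theta)+\frac1{16\pi^2}\int_MR^2\,\theta\wedge d\theta .
\end{equation}
Remark 4.2 of that paper raises the problem of correcting $\eta_0$ into
a CR invariant in higher dimensions, where the list of candidate terms is
already unmanageable in dimension $7$. Our first result solves this
problem without using such a list.

\begin{theo}\label{th:main}
For every $k\geq1$ there is a local invariant $\mathcal P_k$ of weight
$-2k$ such that, on any closed strictly pseudoconvex CR manifold $M$ of
dimension $4k-1$, the number
\begin{equation}\label{eq:main}
\nu(M)=-(2k+1)\,\eta_0(M,\theta)
+\int_M\mathcal P_k\;\theta\wedge d\theta^{2k-1}
\end{equation}
does not depend on the contact form $\theta$.
\end{theo}

For $k=1$ this is \eqref{eq:bhr1}. For $k\geq2$ the proof gives a finite
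algorithm for $\mathcal P_k$, though not a closed formula. The resulting
invariant keeps the main property of its $3$-dimensional model: it is
the boundary term for the characteristic number $\chi-(m+1)\sign$, which
vanishes on $\C P^m$. Below, $\fp$ denotes the constant term of an
expansion in powers of $\eps$ and $\log\eps$, and $L_k$ is Hirzebruch's
polynomial.

\begin{theo}\label{th:sign}
Let $N$ be a compact complex manifold with strictly pseudoconvex boundary
$M$, and let $\rho$ be a defining function. Let $g$ be a K\"ahler metric
on the interior that is asymptotically Einstein in the sense of
Definition \ref{def:ae}, for instance the Cheng--Yau metric of a domain in
$\C^m$. Denote by $Q_s$ the characteristic form $c_m-(m+1)L_k$ of the
bundle $T^{1,0}N\oplus\C$ with the Hermitian metric $\rho^s(g\oplus1)$.
Then
\[
\nu(M)=(m+1)\sign(N)-\chi(N)
+\fp_{\eps\to0}\int_{\rho>\eps}\int_0^1Q_s\,ds .
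\]
\end{theo}

The closest earlier work in higher dimensions concerns renormalized Chern
forms. These were introduced by Burns and Epstein \cite{BE} for domains
in $\C^m$. Marugame \cite{Ma1,Ma2} obtained CR invariants from them, using
in particular finite parts of divergent integrals, and S.~Matsumoto
\cite{Mat} recently obtained $\R/\Z$-valued invariants from the
corresponding differential characters. These constructions use a
pseudo-Einstein contact form, whose existence forces $c_1(T^{1,0}M)$ to
vanish in real cohomology. We borrow the renormalization of \cite{BE}
(Lemma \ref{lem:ren}). The new ingredient is the average over $s$, which
makes the finite part independent of \emph{every} choice of defining
function (Proposition \ref{prop:inv}).

The invariant can be computed on circle bundles. The following extends
the smooth case of \cite[Corollary 1.3]{BHR}.

\begin{theo}\label{th:circle}
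Let $Y$ be a compact K\"ahler manifold of complex dimension $m-1$ and
constant holomorphic sectional curvature, with K\"ahler form $\kappa$.
Let $E\to Y$ be a Hermitian holomorphic line bundle with Chern form
$-\kappa$, let $N$ be its disc bundle, and let $M=\partial N$. Define
$x\in\R$ by $c_1(Y)=mx\kappa$. Then
\[
\nu(M)=(m+1)\sign(N)+p_m(x)\int_Y\kappa^{m-1},
\]
where $p_m(x)+x^m$ is the coefficient of $t^m$ in
$(m+1)\bigl(\frac{xt}{\tanh xt}\bigr)^m\frac t{\tanh t}$. For example,
$p_2=x^2+1$ and $p_4=\frac19(17x^4+20x^2-1)$.
\end{theo}

We turn to the second comparison. Let $\dim M=3$, and let $D$ be the
middle operator of Rumin's contact complex \cite{Ru94}. Theorem 1.4 of
\cite{BHR} evaluates $\eta_0-\eta(D*)$ on CR-Seifert manifolds, where
$\tau=0$. Conjecture 1.6 there predicts one more term in general, an
unspecified multiple of $\int|\tau|^2$. Albin and Quan \cite{AQ} have
since proved that the difference is always the integral of a local
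invariant. Their theorem gives the shape of the conjectured formula, but
leaves the local invariant unknown (see \cite[\S1.4]{Ru24}). We determine
it. As in \cite[\S4]{BHR}, the norm of
$\tau=A_{11}\theta^1\otimes\theta^1$ is $|\tau|^2=|A_{11}|^2$.

\begin{theo}\label{th:D}
On every closed strictly pseudoconvex CR $3$-manifold, and for every
contact form,
\[
\eta_0(M,\theta)=\eta(D*)+\frac1{512}\int_MR^2\,\theta\wedge d\theta
-\frac1{24\pi^2}\int_M|\tau|^2\,\theta\wedge d\theta .
\]
\end{theo}

\begin{cor}\label{cor:conj}
Conjecture 1.6 of \cite{BHR} holds with $C=1/8\pi^2$:
\[
\nu(M)=-3\,\eta(D*)+\Bigl(\frac1{16\pi^2}-\frac3{512}\Bigr)
\int_MR^2\,\theta\wedge d\theta
+\frac1{8\pi^2}\int_M|\tau|^2\,\theta\wedge d\theta .
\]
The modified contact $\eta$-invariant of \cite[Theorem 9.4]{BHR} is equal
to $-\nu/3$.
\end{cor}

\begin{cor}\label{cor:contact}
In every dimension $4k-1$, the contact $\eta$-invariant differs from the
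CR invariant $-\nu/(2k+1)$ by the integral of a local invariant.
\end{cor}

These three statements use the theorem of Albin and Quan. Theorems
\ref{th:main}, \ref{th:sign} and \ref{th:circle} do not.

Finally, we obtain an obstruction to fillings. Say that $M$ is the
\emph{boundary at infinity of a complex hyperbolic manifold} if it bounds
a compact complex manifold $N$ having an atlas with values in the closed
unit ball of $\C^m$ and transition maps in $PU(m,1)$.

\begin{cor}\label{cor:hyp}
In this situation $\nu(M)=(m+1)\sign(N)-\chi(N)$. In particular, a circle
bundle as in Theorem \ref{th:circle} has no such filling unless
$p_m(x)\int_Y\kappa^{m-1}$ is an integer.
\end{cor}

Section \ref{sec:nu} constructs $\nu$ from a K\"ahler--Einstein collar
and proves Theorem \ref{th:sign}. Section \ref{sec:eta0} compares it with
$\eta_0$, and section \ref{sec:circle} treats circle bundles. Section
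\ref{sec:contact} reduces Theorem \ref{th:D} to one example with torsion,
which is worked out in section \ref{sec:torus}. The corollaries are
proved in section \ref{sec:cor}. Numbered references to \cite{BHR} are to
its arXiv version of June 2005.

\section{The $\nu$-invariant in dimension $4k-1$}\label{sec:nu}

If $k\geq2$, then $M$ can be realized as a real hypersurface of a complex
manifold \cite{BdM,Oh}. If $k=1$ we assume this in sections \ref{sec:nu}
and \ref{sec:eta0}; nothing is lost, in view of \eqref{eq:bhr1}. Let $X$
be a thin collar on the pseudoconvex side, with $M\subset X$. ``Smooth''
will mean smooth up to $M$. A defining function $\rho$ is positive on
$X\setminus M$, and $M_\eps=\{\rho=\eps\}$ is oriented as the boundary of
$\{\rho\geq\eps\}$. We put $d^c=\frac1{4\pi i}(\partial-\bar\partial)$, so
that $dd^c=\frac i{2\pi}\partial\bar\partial$.

\subsection*{Fefferman's metrics}
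We recall the construction of \cite{Fe}. Let $v$ be a volume form on
$X\setminus M$ such that $\rho^{m+1}v$ is smooth and positive. In
holomorphic coordinates $v=r^{-m-1}|dz|^2$, where $r$ is a local defining
function. The form
\[
\omega_v=-dd^c\log r
\]
is globally defined and K\"ahler near $M$, and
$\omega_v+dd^c\log\rho$ is smooth. The function $j(v)=\omega_v^m/v$ is
smooth and positive. For smooth $f$ one has $j(e^fv)=e^{-f}j(v)$ along
$M$, and if $f=O(\rho^p)$ with $p\geq1$, then
\[
j(e^fv)=j(v)\Bigl(1-\frac{(p+1)(m+1-p)}{m+1}\,f+O(\rho^{p+1})\Bigr).
\]
Consequently the recursion
\begin{equation}\label{eq:feff}
\begin{aligned}
v_0&=(-dd^c\log\rho)^m,\\
v_p&=v_{p-1}\exp\frac{(m+1)\,(j(v_{p-1})-1)}{(p+1)(m+1-p)}
\qquad(1\leq p\leq m)
\end{aligned}
\end{equation}
produces a solution $v=v_m$ of $j(v)=1+O(\rho^{m+1})$. Any two solutions
differ by a factor $1+O(\rho^{m+1})$. For a solution $v$ we write
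$\omega=\omega_v$ and call $g=4\pi\,\omega(\cdot,J\cdot)$ a
\emph{Fefferman metric}.

Identify $X$ with $M\times[0,\rho_0)$, and let $(e_a)$ be a local frame of
$H$. In the frame
\begin{equation}\label{eq:frame}
\rho\,\partial_\rho,\qquad\rho\,T,\qquad\rho^{1/2}e_a,
\end{equation}
the coefficients of $g$, of $g^{-1}$, of $J$ and of the Lie brackets are
smooth functions of $\rho^{1/2}$ and of the point of $M$. Hence the
curvature of $g$, the form $d\log\rho$, their covariant derivatives, and
the second fundamental forms of the $M_\eps$ are bounded. Moreover
$\operatorname{vol}(M_\eps)=O(\eps^{-m})$, and all covariant derivatives
of a smooth function that is $O(\rho^p)$ are again $O(\rho^p)$.

\begin{defi}\label{def:ae}
A K\"ahler metric $g'$ is \emph{asymptotically Einstein} if there are a
Fefferman metric $g$ and $\delta>0$ such that
$|\nabla^j(g'-g)|_g=O(\rho^{m+\delta})$ for $j=0,1,2$.
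\end{defi}

Any two Fefferman metrics are related in this way, with $\delta=1$. The
suitably scaled Cheng--Yau metric of a strictly pseudoconvex domain in
$\C^m$ is asymptotically Einstein \cite{CY,LM}.

The next lemma is a form of the Burns--Epstein renormalization \cite{BE}.
We write $\ch(g)$ for the Chern character form of $(T^{1,0}X,g)$.

\begin{lem}\label{lem:ren}
If $g$ is a Fefferman metric and $\rho$ is any defining function, then
$(1+\ch(g))\,e^{-dd^c\log\rho}$ is smooth. If $r=1-|z|^2$, then
$1+\ch(g)=(m+1)e^{-\omega}$.
\end{lem}

\begin{proof}
Work in holomorphic coordinates. Put $f=\log r$ and
$g_{i\bar j}=-f_{i\bar j}$; constant factors in $g$ play no role. On the
trivial holomorphic bundle of rank $m+1$, consider the Hermitian form
\begin{align*}
\mathcal H(\xi^0,\xi)
&=-r|\xi^0|^2-2\Re(r_i\xi^i\bar\xi^0)-r_{i\bar j}\xi^i\bar\xi^j\\
&=r\bigl(-|\xi^0+f_i\xi^i|^2+g_{i\bar j}\xi^i\bar\xi^j\bigr).
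\end{align*}
It is smooth, and it is nondegenerate along $M$ because the Levi form is.
In the variables $(\xi^0+f_i\xi^i,\xi)$, the Chern connection of
$\mathcal H/r$ is
\[
\begin{pmatrix}d&b^*\\ b&\nabla\end{pmatrix},\qquad
b=dz^i\otimes\partial_i,\quad b^*(\xi)=g_{i\bar j}\,\xi^i\,d\bar z^j,
\]
where $\nabla$ is the connection of $g$. Indeed this connection is
unitary and has the right $(0,1)$-part.

As $g$ is K\"ahler, $d^\nabla b=0$ and $d^\nabla b^*=0$. The curvature
$\Omega$ of $\nabla$ thus satisfies $\Omega\wedge b=0$ and
$b^*\wedge\Omega=0$, and the curvature of $\mathcal H/r$ is block
diagonal with blocks $b^*\wedge b$ and $\Omega+b\wedge b^*$. The trace of
its $p$-th power is
\[
(b^*\wedge b)^p+\Tr\Omega^p+\Tr(b\wedge b^*)^p=\Tr\Omega^p .
\]
Hence $\ch(\mathcal H/r)=1+\ch(g)$. The form in the statement is
therefore the Chern character of $(\rho/r)\mathcal H$, which is smooth
and nondegenerate up to $M$.

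If $r=1-|z|^2$, then $\mathcal H=-|\xi^0|^2+|\xi+\xi^0z|^2$ is flat. This
gives the second assertion.
\end{proof}

\subsection*{The boundary term}
Let $Q$ be the class $c_m-(m+1)L_k$, written as a polynomial in the
components of the Chern character. On a K\"ahler manifold, $c_m$ is the
Euler form. The Gauss--Bonnet and Atiyah--Patodi--Singer theorems
\cite{APS} give, for a compact K\"ahler manifold $W$ with boundary,
\begin{equation}\label{eq:aps}
\begin{gathered}
\int_WQ(g)=\chi(W)-(m+1)\sign(W)+F(\partial W),\\
F(\Sigma)=\int_\Sigma B-(m+1)\,\eta(\Sigma).
\end{gathered}
\end{equation}
Here $B$ is a universal polynomial in the curvature and the second
fundamental form. Applied to a cylinder, the signature theorem also shows
that two metrics on $M$ satisfy
\begin{equation}\label{eq:cs}
\eta(h)-\eta(h')=\int_MTL_k(\nabla^h,\nabla^{h'}),
\end{equation}
where $TL_k$ is the Chern--Simons form of the segment joining their
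Levi-Civita connections.

Evaluate $Q$ on $(1+\ch(g))e^{-\alpha}$, where $\alpha$ is an
indeterminate of degree $2$. The result is a polynomial
$Q[\alpha]=\sum_j\alpha^j\wedge q_j$. Each $q_j$ is a polynomial in the
Chern forms of $g$, so it is closed and of type $(m-j,m-j)$. Let
$Q'[\alpha]$ be the derivative with respect to $\alpha$. With
$u=\log\rho$, set
\begin{gather*}
Q_s=Q[s\,dd^cu],\qquad Q'_s=Q'[s\,dd^cu],\\
\overline Q_\rho=\int_0^1Q_s\,ds,\qquad
\beta_\rho=d^cu\wedge\int_0^1(1-s)\,Q'_s\,ds .
\end{gather*}
The form $Q_s$ is the one in Theorem \ref{th:sign}, and $Q_0=Q(g)$. Since
$\partial_sQ_s=dd^cu\wedge Q'_s$, an integration by parts in $s$ gives
\begin{equation}\label{eq:dbeta}
d\beta_\rho=\overline Q_\rho-Q_0 .
\end{equation}
Define
\[
G_\rho(\eps)=F(M_\eps)+\int_{M_\eps}\beta_\rho .
\]
From \eqref{eq:aps} and \eqref{eq:dbeta} we get
\begin{equation}\label{eq:G}
G_\rho(\eps)=G_\rho(\eps_0)+\int_{\eps<\rho<\eps_0}\overline Q_\rho .
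\end{equation}
For a Fefferman metric, $Q_s$ and $Q'_s$ are smooth forms divided by a
power of $\rho$. So $G_\rho(\eps)$ has an expansion in powers of $\eps$,
with possibly one term in $\log\eps$.

\begin{defi}\label{def:nu}
We set $\nu(M)=\fp_{\eps\to0}G_\rho(\eps)$.
\end{defi}

\begin{prop}\label{prop:inv}
This number is the same for all asymptotically Einstein metrics and for
all defining functions.
\end{prop}

\begin{proof}
Let $g'$ and $g$ be as in Definition \ref{def:ae}. By \eqref{eq:cs} and
the bounds following \eqref{eq:frame}, the two values of $G_\rho(\eps)$
differ by the integral over $M_\eps$ of a form of size
$O(\eps^{m+\delta})$. This integral is $O(\eps^\delta)$, which proves the
first claim.

Now fix a Fefferman metric and consider $\rho_t=e^{t\Upsilon}\rho$, with
$\Upsilon$ smooth and $t\in[0,1]$. Only the germ of $\Upsilon$ along $M$
matters, so we may assume that it vanishes for $\rho\geq\eps_0/2$. Let
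$U=\{\rho<\eps_0\}$. As in \eqref{eq:G}, for small $\eps$,
\[
G_{\rho_t}(\eps)=G_\rho(\eps_0)
+\int_{U\cap\{\rho_t>\eps\}}\overline Q_{\rho_t}.
\]
If $\phi$ is a smooth top degree form divided by a power of $\rho$, then
$\int_U\rho_t^z\phi$ extends meromorphically from large $\Re z$, with at
most simple poles. Its constant term at $z=0$ is the finite part of
$\int_{U\cap\{\rho_t>\eps\}}\phi$. Both facts follow from Taylor's formula
in $\rho_t$. We must therefore show that the constant term at $z=0$ of
\[
I(t,z)=\int_U\rho_t^z\,\overline Q_{\rho_t}
\]
does not depend on $t$. Taylor's formula also shows that the continuation
is smooth in $t$, so we may differentiate for large $\Re z$.

In the following, $u$, $Q_s$ and $Q'_s$ refer to $\rho_t$. The form
$\Psi=\int_0^1s\,Q'_s\,ds$ is closed, of type $(m-1,m-1)$, and satisfies
\begin{equation}\label{eq:psi}
\partial_t\overline Q_{\rho_t}=dd^c\Upsilon\wedge\Psi,\qquad
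\overline Q_{\rho_t}+dd^cu\wedge\Psi=Q_1 .
\end{equation}
The second identity comes from integrating $s\,\partial_sQ_s$ by parts.
For large $\Re z$, Green's formula has no boundary terms, and gives
\begin{align*}
\int_U\rho_t^z\,dd^c\Upsilon\wedge\Psi
&=\int_U\Upsilon\,dd^c(\rho_t^z)\wedge\Psi\\
&=\int_U\Upsilon\rho_t^z\,\bigl(z\,dd^cu+z^2\,du\wedge d^cu\bigr)\wedge\Psi .
\end{align*}
Together with \eqref{eq:psi} this yields
\[
\partial_tI(t,z)=z\int_U\Upsilon\rho_t^z\,Q_1
+z^2\int_U\Upsilon\rho_t^z\,du\wedge d^cu\wedge\Psi .
\]
The form $Q_1$ is smooth by Lemma \ref{lem:ren}, so the first integral is
holomorphic at $z=0$. The second has at most a simple pole there. Hence
$\partial_tI$ vanishes at $z=0$.
\end{proof}

The independence of $\nu(M)$ from the collar $X$ will come out of the
next section.

\begin{proof}[Proof of Theorem \ref{th:sign}]
By \eqref{eq:aps} and \eqref{eq:dbeta},
\[
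\int_{\rho>\eps}\overline Q_\rho=\chi(N)-(m+1)\sign(N)+G_\rho(\eps).
\]
Take finite parts and apply Proposition \ref{prop:inv}.
\end{proof}

\begin{rem}\label{rem:dim3}
When $m=2$, the class $Q=3c_2-c_1^2$ of a bundle of rank $3$ is unchanged
by twisting with a line bundle. Then $\beta_\rho=0$, and Definition
\ref{def:nu} reduces to that of \cite{BH}, recalled in \cite[\S2]{BHR}.
\end{rem}

\begin{rem}\label{rem:hyp}
For a complex hyperbolic metric, Lemma \ref{lem:ren} gives
$(1+\ch(g))e^{-\alpha}=(m+1)e^{-\omega-\alpha}$. Since
$1+\ch(T\C P^m)=(m+1)e^a$, with $a$ the hyperplane class, we find
\[
Q[\alpha]=\bigl(\chi(\C P^m)-(m+1)\sign(\C P^m)\bigr)(\omega+\alpha)^m=0 .
\]
Theorem \ref{th:sign} applied to the ball then gives $\nu(S^{2m-1})=-1$.
\end{rem}

\section{The relation between $\nu$ and $\eta_0$}\label{sec:eta0}

By Koszul's formula, the Levi-Civita connection of $h_\eps$ is a Laurent
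polynomial in $\eps$. By \eqref{eq:cs}, so is $\eta(h_\eps)$, and
$\eta_0$ is well defined in all dimensions $4k-1$. Changing $\theta$ to
$c\theta$ changes $h_\eps$ to $c\,h_{\eps/c}$, so
$\eta_0(M,c\theta)=\eta_0(M,\theta)$.

To compare $\nu$ with $\eta_0$, we use a defining function adapted to
$\theta$. The normalization is the one of \cite{BH}.

\begin{lem}\label{lem:normal}
Given $\theta$, one can identify $X$ with $M\times[0,\rho_0)$ so that,
modulo $O(\rho^\infty)$, one has $JT=\partial_\rho$ and $J$ preserves
$H$. The Taylor coefficients of $J|_H$ in $\rho$ are universal
polynomials in $\tau$ and its Tanaka--Webster derivatives along $T$.
\end{lem}

\begin{proof}
For a map $\Phi:M\times[0,\rho_0)\to X$ equal to the identity on $M$, the
equation $\Phi_*\partial_\rho=J\Phi_*T$ determines all the Taylor
coefficients recursively. Borel's lemma provides a smooth solution modulo
$O(\rho^\infty)$. It is a diffeomorphism onto a collar, because $JT$
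points into $X$.

A holomorphic coordinate $z$ then has Taylor series
$e^{i\rho T}(z|_M)$. It is annihilated by $\partial_\rho-iT$ and by the
formal vector fields $e^{i\rho\mathcal L_T}\overline Z$, where
$\overline Z$ is a section of $T^{0,1}M$. These fields therefore span
$T^{0,1}X$ formally.

The Lie derivative $\mathcal L_T$ preserves $H$, where it equals
$\nabla_T-\tau$, with $\nabla$ the Tanaka--Webster connection. As $\tau$
exchanges types, $e^{i\rho\mathcal L_T}T^{0,1}M$ is the graph of the
formal map $\varphi:T^{0,1}M\to T^{1,0}M$ that solves
\[
\partial_\rho\varphi=i\,(\nabla_T\varphi-\tau+\varphi\tau\varphi),
\qquad\varphi|_{\rho=0}=0 .
\]
The Taylor coefficients of $\varphi$, and hence those of $J|_H$, have the
stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Use the identification of Lemma \ref{lem:normal}, and the frame
\eqref{eq:frame} with $(e_a)$ a unitary frame of $H$. Call a tensor
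\emph{natural} if its components in this frame have an expansion
$\sum_{j\geq0}\rho^{j/2}P_j$, which can be differentiated term by term,
where the $P_j$ are universal $U(m-1)$-equivariant polynomials in the
Tanaka--Webster curvature, the torsion and their covariant derivatives.

Let $\nabla^0$ be the connection for which $\rho\partial_\rho$ and
$\rho T$ are parallel, and for which the frame $(\rho^{1/2}e_a)$ has the
Tanaka--Webster connection forms of $(e_a)$. The structure equations show
that its torsion and curvature are natural. Natural tensors are stable
under products, contractions and $\nabla^0$, hence also under $d$. The
inverse of a natural metric with leading term
\[
g_0=\rho^{-2}(d\rho^2+\theta^2)+\rho^{-1}\gamma
\]
is natural, since $g_0$ is the identity matrix in our frame. For such a
metric, the difference between its Levi-Civita connection and $\nabla^0$
is natural. So are its curvature and the second fundamental form of the
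level sets of $\rho$. The same holds for the metrics induced on these
level sets.

By Lemma \ref{lem:normal}, $J$ and $d^c\log\rho$ are natural, and
\[
-4\pi\,dd^c\log\rho=d(\theta/\rho)+O(\rho^\infty).
\]
The associated K\"ahler metric is natural, with leading term $g_0$. Its
first Chern form is $-(m+1)\omega_{v_0}$, so $\omega_{v_0}$ and $j(v_0)$
are natural. By induction in \eqref{eq:feff}, so are all the
$\omega_{v_p}$ and $j(v_p)$. We obtain a natural Fefferman metric $g$. Its
leading term is $g_0$, because $\omega+dd^c\log\rho$ is smooth.

It follows that $B$ and $\beta_\rho$ are natural. The metric induced by
$g_0$ on $M_\eps$ is $\eps^{-1}h_\eps$, whose $\eta$-invariant is
$\eta(h_\eps)$. By \eqref{eq:cs}, the difference
$\eta(g|_{M_\eps})-\eta(h_\eps)$ is the integral over $M_\eps$ of a
natural form. The volume form of $\eps^{-1}h_\eps$ is a constant multiple
of $\eps^{-m}\theta\wedge d\theta^{m-1}$. Altogether,
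\[
G_\rho(\eps)+(m+1)\,\eta(h_\eps)\ \sim\
\sum_{j\geq0}\eps^{j/2-m}\int_MP_j\;\theta\wedge d\theta^{m-1}
\]
for some local invariants $P_j$. Taking constant terms gives
\eqref{eq:main}, with $P_{2m}$ in place of $\mathcal P_k$ and with $\nu$
as in Definition \ref{def:nu}.

The right-hand side of this identity does not involve the collar. The
left-hand side does not involve $\theta$, by Proposition \ref{prop:inv}.
So both sides depend only on the CR structure. Finally, $\nu$ and
$\eta_0$ are unchanged by $\theta\mapsto c\theta$. Hence only the
component of weight $-m$ of $P_{2m}$ contributes to the integral, and we
take $\mathcal P_k$ to be that component.
\end{proof}

\section{Computation of the invariant on circle bundles}\label{sec:circle}

We prove Theorem \ref{th:circle}. Take for $\theta$ the connection form,
so that $d\theta=2\pi\kappa$ and the fibres have length $2\pi$. The
torsion vanishes. The Tanaka--Webster curvature is parallel, and is $x$
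times a fixed tensor. Since $\mathcal P_k$ has weight $-m$, there is a
constant $C_m$, depending only on $m$, such that
\begin{equation}\label{eq:circle1}
\nu(M)=-(m+1)\,\eta_0+C_m\,x^m\int_Y\kappa^{m-1}.
\end{equation}

Next, $\eta_0$ is the adiabatic limit studied in \cite{BC,Dai}, whose
value we recall. Put $\ell(t)=t/\tanh t$, so that $L(Y)=\ell(x\kappa)^m$.
Give $N$ a submersion metric that is a product near the boundary, and
shrink its fibres. The $L$-form of $N$ converges to $L(Y)\,\ell(U)$, where
$U$ is the Euler form of the vertical tangent bundle. The form $U$ is
closed, vanishes near the boundary, and has integral $1$ on each fibre,
so it represents the Thom class. Thus $U^j$ integrates along the fibres
to the class $(-\kappa)^{j-1}$. The signature theorem now gives
\begin{equation}\label{eq:circle2}
\lim_{\eps\to\infty}\eta(h_\eps)
=-\sign(N)-\int_Y\ell(x\kappa)^m\,\frac{\ell(\kappa)-1}{\kappa}.
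\end{equation}
A Laurent polynomial with a limit at infinity has this limit as its
constant term, so \eqref{eq:circle2} is $\eta_0$.

Let $b_m$ be the coefficient of $t^m$ in $\ell(t)^m$. The coefficient of
$t^m$ in $\ell(t)^{m+1}$ is $\sign(\C P^m)=1$. For the sphere we have
$x=1$, $\int_Y\kappa^{m-1}=1$ and $\sign(N)=-1$, so \eqref{eq:circle2}
gives $\eta_0=b_m$. Since $\nu=-1$ by Remark \ref{rem:hyp}, we get
$C_m=(m+1)b_m-1$. Substituting this value and \eqref{eq:circle2} into
\eqref{eq:circle1} proves the theorem. \qed

\section{The contact $\eta$-invariant and the diabatic limit}
\label{sec:contact}

We use the following published result.

\begin{theo}[{Albin--Quan \cite[Corollary 2 and \S6]{AQ}}]\label{th:AQ}
On a closed contact manifold of dimension $4k-1$, the $\eta$-invariant of
the contact complex and the finite part of $\eta(h_\eps)$ at $\eps=0$
differ by the integral of a universal polynomial in the local invariants
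of the contact metric structure.
\end{theo}

On a CR manifold such a polynomial is a local invariant in our sense,
because the Levi-Civita connection of $h_1$ differs from the
Tanaka--Webster connection by algebraic terms in $J$ and $\tau$.

In this section and the next, $\dim M=3$. The contact $\eta$-invariant is
then $\eta(D*)$, as defined in \cite[Theorem 9.1]{BHR}. Like $\eta_0$, it
is unchanged by $\theta\mapsto c\theta$. So only the part of weight $-2$
of the polynomial contributes. Modulo divergences, the local invariants
of this weight are spanned by $R^2$ and $|\tau|^2$ \cite[\S4]{BHR}.
Theorem 1.4 of \cite{BHR}, applied to the standard sphere, fixes the
coefficient of $R^2$. Thus there is a universal constant $C'$ with
\begin{equation}\label{eq:shape}
\eta_0=\eta(D*)+\frac1{512}\int_MR^2\,\theta\wedge d\theta
+C'\int_M|\tau|^2\,\theta\wedge d\theta .
\end{equation}

To find $C'$ we need $\eta(D*)$ in an example with torsion. The next lemma
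shows that the positive eigenvalues are enough. Let
$\zeta_+(s)=\sum\mu^{-s}$, the sum being over the positive eigenvalues of
$D*$.

\begin{lem}\label{lem:plus}
If $R$ is constant, then
\[
\eta(D*)+\frac1{512}\int_MR^2\,\theta\wedge d\theta\equiv2\,\zeta_+(0)
\pmod\Z .
\]
\end{lem}

\begin{proof}
Let $\zeta_D(s)=\sum|\mu|^{-s}$, summed over all nonzero eigenvalues of
$D*$. Then $\eta(D*)=2\zeta_+(0)-\zeta_D(0)$, and we must compute
$\zeta_D(0)$ modulo $\Z$.

Let $\Delta_H=\delta_Hd_H$ be the sub-Laplacian on functions. Put
$\Delta_0=\Delta_H^2$ and $\Delta_1=(d_H\delta_H)^2+D^*D$ on horizontal
$1$-forms. Rumin and Seshadri \cite[\S3]{RS} proved that
$\zeta(\Delta_1)(0)=2\zeta(\Delta_0)(0)$ on every closed contact
$3$-manifold, where each zeta function includes the dimension of the
kernel. The nonzero spectrum of $\Delta_1$ is the union of those of
$\Delta_0$ and $D^*D$. Hence $\zeta_D(0)$ is congruent modulo $\Z$ to the
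constant term $b$ in the small time expansion of $\Tr e^{-t\Delta_H}$.

It remains to show that $b=\frac1{512}\int R^2\,\theta\wedge d\theta$.
Consider the conformal sub-Laplacian $\Box=\Delta_H+R/4$. By \cite{BGS},
the coefficient of $t^{j-2}$ in $\Tr e^{-t\Box}$ is the integral of a
local invariant of weight $-j$. The constant term is a CR invariant
\cite{St}. It therefore vanishes, since no nonzero combination of
$\int R^2$ and $\int|\tau|^2$ is CR invariant \cite[\S9]{BHR}. If $R$ is
constant and $V=\int\theta\wedge d\theta$, we get
\[
\Tr e^{-t\Delta_H}=e^{tR/4}\bigl(a_0Vt^{-2}+a_1RVt^{-1}+o(1)\bigr)
\]
with universal constants $a_0$ and $a_1$. So $b$ is a universal multiple
of $R^2V$, whatever the torsion. The multiple is $1/512$, by the
computation on the standard sphere in \cite[\S8]{BHR}.
\end{proof}

\section{Spectral analysis on tori}\label{sec:torus}

Let $\Lambda$ be a lattice in $\R^2$, and let
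$M=(\R^2/\Lambda)\times(\R/2\pi\Z)$, with coordinates $(x_1,x_2,z)$. Set
\[
\theta=\cos z\,dx_1-\sin z\,dx_2,\quad e^1=dz,\quad
e^2=-\sin z\,dx_1-\cos z\,dx_2 .
\]
Then $d\theta=e^1\wedge e^2$, $de^1=0$ and $de^2=\theta\wedge e^1$. Let
$(T,X_1,X_2)$ be the dual frame, and define $JX_1=X_2$. The form
$\theta^1=(e^1+ie^2)/\sqrt2$ satisfies
$d\theta^1=\frac i2\,\theta\wedge(\theta^1+\theta^{\bar1})$. Hence
$\omega^1_1=-\frac i2\theta$ and $\tau^1=\frac i2\theta^{\bar1}$, so that
\[
R=|\tau|=\tfrac12 .
\]
The volume $V=\int_M\theta\wedge d\theta=2\pi\operatorname{area}(\R^2/\Lambda)$
can be any positive number.

\begin{lem}\label{lem:toruseta}
One has $\eta_0(M,\theta)=-V/24\pi^2$.
\end{lem}

\begin{proof}
Suppose that a direct orthonormal coframe satisfies
$df^i=\lambda_i\,f^j\wedge f^l$ for cyclic $(i,j,l)$, with constants
$\lambda_i$. Its Levi-Civita connection has components $\mu_if^i$, where
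$\mu_i=\frac12(\lambda_1+\lambda_2+\lambda_3)-\lambda_i$. The
Chern--Simons form of $L_1=p_1/3$ in this coframe is
\[
\frac1{12\pi^2}\Bigl(\sum_i\lambda_i\mu_i^2-2\mu_1\mu_2\mu_3\Bigr)
f^1\wedge f^2\wedge f^3 .
\]
For $h_\eps$ we take the coframe $(e^1,e^2,\eps^{-1/2}\theta)$, for which
$(\lambda_i)=(0,\eps^{1/2},\eps^{-1/2})$. The bracket equals
$\frac12(\lambda_2+\lambda_3)(\lambda_2-\lambda_3)^2$. The metric
$h_1=dx_1^2+dx_2^2+dz^2$ has an orientation-reversing isometry, so
$\eta(h_1)=0$. By \eqref{eq:cs},
\[
\eta(h_\eps)=\frac V{24\pi^2}\,\bigl(\eps^{-2}-\eps^{-1}-1+\eps\bigr).
\qedhere
\]
\end{proof}

\subsection*{The positive spectrum of $D*$}
The operator $D*$ is conjugate to the self-adjoint operator $A=*D$ on
horizontal $1$-forms. Its nonzero spectrum is discrete, with smooth
eigenforms \cite[\S9]{BHR}. For $\alpha=ue^1+ve^2$, one has
$D\alpha=d(\alpha+f\theta)$ with $f=X_2u-X_1v$. Therefore
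\[
A\alpha=(X_2f-Tv)\,e^1+(Tu-X_1f+v)\,e^2 .
\]
Decompose $u$ and $v$ into Fourier modes $e^{i\xi\cdot x}$, where
$\xi\cdot\Lambda\subset2\pi\Z$, and put $n=|\xi|$. After a translation in
$z$, the frame acts on such a mode by $X_1=\partial_z$, $T=in\cos z$ and
$X_2=-in\sin z$. Writing $u=iw$, we obtain the following operator on pairs
of functions on the circle:
\begin{equation}\label{eq:An}
\begin{gathered}
A_n(w,v)=\bigl(-nf\sin z-nv\cos z,\ -f'-nw\cos z+v\bigr),\\
f=nw\sin z-v' .
\end{gathered}
\end{equation}
The operator $A_0(w,v)=(0,v''+v)$ has one positive eigenvalue.

\begin{prop}\label{prop:spec}
For $n>0$ the operator $A_n$ has at most two positive eigenvalues,
counted with multiplicity. For large $n$ it has exactly two, and both are
equal to
\[
n+\frac14+\frac1{16n}+O(n^{-2}).
\]
\end{prop}

\begin{proof}
Suppose that there are three positive eigenvalues. Then some nonzero
combination $(w,v)$ of the eigenvectors satisfies $v(0)=v(\pi)=0$, and the
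quadratic form of $A_n$ is positive on it. The function
$\psi=v/(n\sin z)$ is smooth, and \eqref{eq:An} shows that
$(\psi',n\psi\sin z)\in\ker A_n$. Subtracting this element does not change
the quadratic form, and leaves a pair $(w_1,0)$. But
\[
\langle A_n(w_1,0),(w_1,0)\rangle=-n^2\int|w_1|^2\sin^2z\,dz\leq0 ,
\]
a contradiction.

For the second statement we construct two approximate eigenvectors. Put
$y=1+\cos z$. To a smooth function $W(y)$ on $[0,2]$ associate the pair
$\iota W=(W,-W_y/n)$. Substitution in \eqref{eq:An} gives
\[
A_n\,\iota W=\iota\,KW,\qquad KW=y(2-y)(W_{yy}-n^2W)+(y-1)W_y .
\]
For any exponent $p$,
\[
e^{-ny}(K-n)(e^{ny}y^p)
=(2p-1)\,n\,(2-y)\,y^p+p(2p-3)\,y^{p-1}-p(p-2)\,y^p .
\]
Set $\mu_n=n+\frac14+\frac1{16n}$ and
\[
\phi=y^{1/2}-\frac1{4n}\,y^{-1/2}
+\frac1{32n^2}\bigl(y^{-1/2}-2y^{-3/2}\bigr).
\]
By the last identity, the terms of order $n$, $1$ and $n^{-1}$ in
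$e^{-ny}(K-n)(e^{ny}\phi)$ have coefficients $0$, $\frac14y^{1/2}$ and
$\frac1{16}(y^{1/2}-y^{-1/2})$. These agree with those of
$(\mu_n-n)\phi$. Hence
\[
e^{-ny}(K-\mu_n)(e^{ny}\phi)=O(n^{-2})\quad\text{in }C^1([1,2]).
\]

Let $\chi(y)$ be a smooth function that vanishes for $y\leq1$ and equals
$1$ for $y\geq3/2$, and put $W=\chi e^{ny}\phi$. In $L^2(dz)$ we have
$\|\iota W\|\geq c\|e^{ny}\|\geq c'n^{-1/4}e^{2n}$, with $c,c'>0$. The
terms containing derivatives of $\chi$ are $O(ne^{3n/2})$. It follows
that
\[
\|(A_n-\mu_n)\,\iota W\|\leq Cn^{-2}\,\|\iota W\| .
\]
The operator $K$ commutes with the reflection $y\mapsto2-y$, so $W(2-y)$
satisfies the same estimate. The supports of the two pairs meet in a set
of measure zero, and $A_n$ is a differential operator. The estimate
therefore holds on the plane they span. By the spectral theorem, $A_n$ has
at least two eigenvalues within $Cn^{-2}$ of $\mu_n$.
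\end{proof}

\subsection*{Computation of the constant}
Each eigenvalue $\mu$ given by Proposition \ref{prop:spec} satisfies,
locally uniformly in $s$,
\[
\mu^{-s}=n^{-s}-\frac s4\,n^{-s-1}+\frac{s(s-1)}{32}\,n^{-s-2}
+s\,O(n^{-\Re s-3}).
\]
The Epstein function $Z(s)=\sum_{\xi\neq0}|\xi|^{-s}$ has $Z(0)=-1$. Its
only pole is at $s=2$, and is simple with residue $V/4\pi^2$. The
remainders sum to a function that is holomorphic for $\Re s>-1$ and
vanishes at $0$. The finitely many modes with small $n$ change
$\zeta_+(0)$ by an integer. Hence
\[
\zeta_+(0)\equiv2\cdot\Bigl(-\frac1{32}\Bigr)\cdot\frac V{4\pi^2}
=-\frac V{64\pi^2}\pmod\Z .
\]
Insert this and Lemmas \ref{lem:plus} and \ref{lem:toruseta} in
\eqref{eq:shape}. Since $|\tau|^2=1/4$, we find
\[
C'\,\frac V4\equiv-\frac V{24\pi^2}+\frac V{32\pi^2}
=-\frac V{96\pi^2}\pmod\Z .
\]
This holds for all $V>0$, so $C'=-1/24\pi^2$. Theorem \ref{th:D} is
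proved. \qed

\section{Proof of the corollaries}\label{sec:cor}

The formula in Corollary \ref{cor:conj} results from substituting Theorem
\ref{th:D} into \eqref{eq:bhr1}. It says that
\[
-\frac\nu3=\eta(D*)+\Bigl(\frac1{512}-\frac1{48\pi^2}\Bigr)
\int_MR^2\,\theta\wedge d\theta
-\frac1{24\pi^2}\int_M|\tau|^2\,\theta\wedge d\theta .
\]
By \cite[Theorem 9.4]{BHR}, only one expression of this shape is a CR
invariant, namely the modified contact $\eta$-invariant. This proves the
second assertion, and determines the two constants left open in that
theorem.

Corollary \ref{cor:contact} follows from Theorems \ref{th:main} and
\ref{th:AQ}.

In Corollary \ref{cor:hyp}, the form $\omega=-dd^c\log(1-|z|^2)$ is
invariant under $PU(m,1)$, so it is defined on the interior of $N$. The
volume form $v=\omega^m$ satisfies $\omega_v=\omega$ and $j(v)=1$. The
complex hyperbolic metric is thus a Fefferman metric. All the forms $Q_s$
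vanish by Remark \ref{rem:hyp}, and Theorem \ref{th:sign} gives
$\nu(M)=(m+1)\sign(N)-\chi(N)$. The last assertion then follows from
Theorem \ref{th:circle}.

\begin{rem}
Theorem \ref{th:D} gives $\eta(D*)$ for all left-invariant structures on
$S^3$. Normalize the left-invariant contact form by
$\int\theta\wedge d\theta=16\pi^2$. The formulas of \cite[\S4]{BHR} read
$\eta_0=\frac23-\frac83|\tau|^2$, and so
\[
\eta(D*)=\frac23-\frac{\pi^2}{32}\,R^2-2|\tau|^2 .
\]
\end{rem}

\begin{thebibliography}{99}

\bibitem{AQ} P.~Albin and H.~Quan, \emph{Sub-Riemannian limit of the
differential form heat kernels of contact manifolds}, Int. Math. Res.
Not. (2022); arXiv:1912.02326.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral
asymmetry and Riemannian geometry I}, Math. Proc. Cambridge Philos. Soc.
77 (1975).

\bibitem{BGS} R.~Beals, P.~C. Greiner and N.~K. Stanton, \emph{The heat
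equation on a CR manifold}, J. Differential Geom. 20 (1984).

\bibitem{BH} O.~Biquard and M.~Herzlich, \emph{A Burns--Epstein invariant
for ACHE 4-manifolds}, Duke Math. J. 126 (2005).

\bibitem{BHR} O.~Biquard, M.~Herzlich and M.~Rumin, \emph{Diabatic limit,
eta invariants and Cauchy--Riemann manifolds of dimension 3}, Ann. Sci.
\'Ecole Norm. Sup. 40 (2007); arXiv:math/0506228.

\bibitem{BC} J.-M. Bismut and J.~Cheeger, \emph{$\eta$-invariants and
their adiabatic limits}, J. Amer. Math. Soc. 2 (1989).

\bibitem{BdM} L.~Boutet de Monvel, \emph{Int\'egration des \'equations de
Cauchy--Riemann induites formelles}, S\'eminaire
Goulaouic--Lions--Schwartz (1974--75).

\bibitem{BE} D.~Burns and C.~L. Epstein, \emph{Characteristic numbers of
bounded domains}, Acta Math. 164 (1990).

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \emph{On the existence of a
complete K\"ahler metric on non-compact complex manifolds and the
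regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).

\bibitem{Dai} X.~Dai, \emph{Adiabatic limits, nonmultiplicativity of
signature, and Leray spectral sequence}, J. Amer. Math. Soc. 4 (1991).

\bibitem{Fe} C.~Fefferman, \emph{Monge--Amp\`ere equations, the Bergman
kernel, and geometry of pseudoconvex domains}, Ann. of Math. 103 (1976).

\bibitem{LM} J.~Lee and R.~Melrose, \emph{Boundary behaviour of the
complex Monge--Amp\`ere equation}, Acta Math. 148 (1982).

\bibitem{Ma1} T.~Marugame, \emph{Renormalized Chern--Gauss--Bonnet formula
for complete K\"ahler--Einstein metrics}, Amer. J. Math. 138 (2016).

\bibitem{Ma2} T.~Marugame, \emph{Renormalized characteristic forms of the
Cheng--Yau metric and global CR invariants}, Adv. Math. 377 (2021).

\bibitem{Mat} S.~Matsumoto, \emph{Secondary characteristic classes in CR
geometry}, arXiv:2608.01859.

\bibitem{Oh} T.~Ohsawa, \emph{Global realization of strongly pseudoconvex
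CR manifolds}, Publ. Res. Inst. Math. Sci. 20 (1984).

\bibitem{Ru94} M.~Rumin, \emph{Formes diff\'erentielles sur les
vari\'et\'es de contact}, J. Differential Geom. 39 (1994).

\bibitem{Ru24} M.~Rumin, \emph{Topological and dynamical aspects of some
spectral invariants of contact manifolds with circle action},
arXiv:2409.11787.

\bibitem{RS} M.~Rumin and N.~Seshadri, \emph{Analytic torsions on contact
manifolds}, Ann. Inst. Fourier 62 (2012).

\bibitem{St} N.~K. Stanton, \emph{Spectral invariants of CR manifolds},
Michigan Math. J. 36 (1989).

\end{thebibliography}

\end{document}
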